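\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Rotation lemma}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathcal E}

\title{A short proof of the sharp log-Sobolev inequality on cycles\\ by rotating Fourier triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank and Ivanisvili proved that the log-Sobolev constant of the $n$-cycle is half its spectral gap for every $n\ge4$. We give a short self-contained proof that treats all these $n$ at once. The main step is a bound for a third moment. We obtain it by rotating each triple of frequencies so that a largest entry comes last, and then using $2xy\le x^2+y^2$.
\end{abstract}

\section{Introduction}

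For $f:\mathbb Z/n\mathbb Z\to\mathbb R$, write $\avg f=\frac1n\sum_j f_j$ and $\Var(f)=\avg{f^2}-\avg f^2$. Let
\[
\E(f)=\frac1{2n}\sum_j(f_j-f_{j+1})^2,
\qquad
\Ent(f^2)=\avg{f^2\log f^2}-\avg{f^2}\log\avg{f^2},
\]
with $0\log0=0$. The spectral gap and the log-Sobolev constant are
\[
\lambda_n=\inf_{\Var(f)>0}\frac{\E(f)}{\Var(f)},
\qquad
\alpha_n=\inf_{\Ent(f^2)>0}\frac{\E(f)}{\Ent(f^2)}.
\]

\begin{theorem}[Frank--Ivanisvili \cite{FI}]
For every $n\ge4$, we have $\alpha_n=\frac12\lambda_n=\frac12\bigl(1-\cos\frac{2\pi}n\bigr)$.
\end{theorem}

\paragraph{Previous results.}
Diaconis and Saloff-Coste \cite{DS} showed that $\alpha_n$ and $\lambda_n$ have the same order, and that $\alpha_3<\lambda_3/2$. The theorem was proved for even $n$ by Chen and Sheu \cite{CS}, for $n=5$ by Chen, Liu and Saloff-Coste \cite{CLS}, and for odd $7\le n\le21$ by Faust and Fawzi \cite{FF}.

Frank and Ivanisvili \cite{FI} settled all $n\ge4$. They majorize $t^2\log t^2$ by a cubic polynomial, which reduces the problem to bounding $\avg{g^3}$ for $g=f-\avg f$. That bound is the bulk of their proof. It uses a sup-norm estimate for high frequencies, three auxiliary scalar inequalities, and separate arguments for $n=4$, $n=5$ and $n\ge6$.

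Yao \cite{Y1} and, independently, Xie and Zhang \cite{XZ} then proved a stronger inequality, for the word-length multiplier
\[
\psi(k)=\min(k,n-k).
\]
Yao uses Lagrange multipliers, and later developed that method into a semigroup interpolation argument \cite{Y2}. Xie and Zhang keep the cubic majorant and estimate $\avg{g^3}$ through Fourier coefficients. Theirs is the simplest earlier proof that we know. Its third-moment estimate is proved twice, once for odd and once for even $n$. Each proof handles two families of frequency relations, $i+j=k$ and $i+j+k=n$, by repeated use of the Cauchy--Schwarz inequality. The odd case also needs a separate bound for a boundary term, and the even case needs one for the frequency $n/2$. Chen, Lam and Lu \cite{CLL} refine this analysis for $n\ge6$ in their work on sharp stability.

\paragraph{What is new.}
We give a new proof of the third-moment bound, consisting of the rotation lemma and Step~1 below. It uses one family of triples, one count, and one application of $2xy\le x^2+y^2$. It needs no distinction by parity, no separate treatment of small cycles, and no sup-norm estimate.

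The bound itself is equivalent to that of \cite{XZ}. The two short steps that turn it into the theorem are also known: Step~2 is the cubic reduction of \cite{FI}, and Step~3 is an eigenvalue comparison found in \cite{Y1,XZ}. We prove both in full, so the argument relies only on calculus and the orthogonality of characters.

\section{The proof}

Fix $n\ge4$. Let $S$ be the set of ordered triples $(k,l,m)$ of positive integers with $k+l+m=n$. Let $T\subset S$ consist of the triples with
\[
k\le m\quad\text{and}\quad l<m,
\]
together with $(\frac n3,\frac n3,\frac n3)$ if $3$ divides $n$.

\begin{lemma}
\leavevmode
\begin{enumerate}
\item[(a)] Every triple in $S$ is a cyclic rotation of a triple in $T$.
\item[(b)] If $(k,l,m)\in T$, then $k,l<n/2$.
\item[(c)] For $1\le m<n$, at most $\psi(m)-1$ triples in $T$ have last entry $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the entries are not all equal, some largest entry is cyclically preceded by a strictly smaller one. Rotate that largest entry to the last place.

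(b) We have $2k\le k+m<n$, and likewise for $l$.

(c) Given $m$, the triple is determined by $l$. If $m\ne n/3$, then $1\le l<\min(m,n-m)=\psi(m)$. If $m=n/3$, the only triple is $(m,m,m)$, and $\psi(m)=m\ge2$ because $n>3$.
\end{proof}

\begin{proof}[Proof of the theorem]
We first show that $\Ent(f^2)\le 2\E(f)/\lambda_n$. Since $\E(|f|)\le\E(f)$ and both sides are homogeneous of degree two, we may assume that $f\ge0$ and $\avg{f^2}=1$. Write
\[
f=a+g,\qquad a=\avg f\in[0,1],\qquad g_j=\sum_{k=1}^{n-1}c_k\,e^{2\pi ijk/n}.
\]
Put $b_k=|c_k|$. Since $g$ is real, $b_{n-k}=b_k$. Set
\[
V=\sum_{k=1}^{n-1}b_k^2=\avg{g^2}=1-a^2,
\qquad
W=\sum_{k=1}^{n-1}(\psi(k)-1)\,b_k^2 .
\]

\medskip\noindent\emph{Step 1: the third moment.}
By orthogonality, $\avg{g^3}$ is the sum of $c_kc_lc_m$ over $1\le k,l,m<n$ with $k+l+m\in\{n,2n\}$. The map $(k,l,m)\mapsto(n-k,n-l,n-m)$ exchanges these two possibilities and preserves $b_kb_lb_m$. Using (a), and then $2xy\le x^2+y^2$, we get
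\[
\avg{g^3}\le2\sum_S b_kb_lb_m\le6\sum_T b_kb_lb_m
\le3\sum_T b_k^2b_l^2+3\sum_T b_m^2 .
\]
A triple is determined by $(k,l)$, so (b) and the symmetry $b_{n-k}=b_k$ give
\[
\sum_T b_k^2b_l^2\le\Bigl(\sum_{1\le k<n/2}b_k^2\Bigr)^2\le\frac{V^2}4 .
\]
By (c), $\sum_T b_m^2\le W$. Hence
\begin{equation}\label{eq:moment}
\avg{g^3}\le\tfrac34V^2+3W .
\end{equation}

\medskip\noindent\emph{Step 2: the entropy.}
For $t\ge0$,
\[
t^2\log t^2\le P(t):=\tfrac23t^3+t^2-2t+\tfrac13 .
\]
This is clear at $t=0$. For $t>0$, the function $t^{-2}P(t)-2\log t$ has derivative $\frac23(1-1/t)^3$, so its minimum is its value $0$ at $t=1$. Since $\avg{f^3}=a^3+3a(1-a^2)+\avg{g^3}$, averaging and using \eqref{eq:moment} gives
\begin{equation}\label{eq:entropy}
\begin{aligned}
\Ent(f^2)\le\avg{P(f)}&=\tfrac43(1-a^3)+\tfrac23\avg{g^3}\\
&\le\tfrac43(1-a^3)+\tfrac12(1-a^2)^2+2W\\
&=2(1-a^2)-\tfrac16(1-a)^3(1+3a)+2W\\
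&\le2(V+W).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: the energy.}
Let $\theta=\pi/n$. By Parseval's identity,
\[
\E(f)=\sum_{k=1}^{n-1}(1-\cos2k\theta)\,b_k^2 .
\]
This formula holds for every real $f$, so $\lambda_n=1-\cos2\theta=2\sin^2\theta$. For $1\le k\le n/2$, telescoping gives
\[
1-\cos2k\theta=2\sin\theta\sum_{r=1}^k\sin\bigl((2r-1)\theta\bigr)\ge2k\sin^2\theta=k\lambda_n ,
\]
because each angle $(2r-1)\theta$ lies in $[\theta,\pi-\theta]$. By the symmetry $k\mapsto n-k$ and \eqref{eq:entropy},
\begin{equation}\label{eq:energy}
\E(f)\ge\lambda_n\sum_{k=1}^{n-1}\psi(k)\,b_k^2=\lambda_n(V+W)\ge\frac{\lambda_n}2\Ent(f^2).
\end{equation}
Thus $\alpha_n\ge\lambda_n/2$.

\medskip\noindent\emph{Sharpness.}
As usual, take $f=1+\varepsilon v$ with $v_j=\cos(2\pi j/n)$. Then $\E(f)=\lambda_n\varepsilon^2\avg{v^2}$. The expansion $2(1+x)^2\log(1+x)=2x+3x^2+O(x^3)$ and the identity $\avg{f^2}=1+\varepsilon^2\avg{v^2}$ give $\Ent(f^2)=2\varepsilon^2\avg{v^2}+O(\varepsilon^3)$. Letting $\varepsilon\to0$ yields $\alpha_n\le\lambda_n/2$.
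\end{proof}

\section{Remarks}

\begin{enumerate}
\item The hypothesis $n\ge4$ is used only in the last line of the rotation lemma, to exclude the triple $(1,1,1)$. This matches the failure of the theorem at $n=3$.

\item The same lines prove the stronger inequalities of \cite{FI,Y1,XZ} for $f\ge0$ with $\avg{f^2}=1$. Inequality \eqref{eq:entropy} is the word-length inequality $\Ent(f^2)\le2\sum_k\psi(k)|c_k|^2$ of \cite{Y1,XZ}. Since $\avg{P(f)}=\frac23\avg{(f-1)^2(f+2)}$, the chains \eqref{eq:entropy} and \eqref{eq:energy} also give the cubic Sobolev inequality $\E(f)\ge\frac{\lambda_n}3\avg{(f-1)^2(f+2)}$ of \cite{FI}.

\item Step 1 applies to every real $g$ of mean zero. Applying it to $\pm sg$ and optimizing over $s>0$ gives $|\avg{g^3}|\le3V\sqrt W$, which is the form of the estimate in \cite{XZ}.
\end{enumerate}

\end{document}
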